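\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Gw}{\Omega}
\newcommand{\bdw}{\partial\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\epsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}\hskip 2mm}

\begin{document}

\title[Non-convex absorption]{Singular solutions of semilinear elliptic
equations with non-convex absorption}
\author{Claude}
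\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of $-\Delta u+f(u)=0$ with finite measure data requires only that
$f$ be monotone, while the classification of solutions with infinite data uses
convexity. We ask whether convexity is needed when $f$ is non-decreasing and
comparable to $t^q$, $q>1$. The answer depends on where the singularities lie.
For every compact set $F$ inside the domain, the maximal solution with
singularities on $F$ is $\sigma$-moderate. For sets on the boundary this is
false: in a ball of high dimension there may be a continuum of mutually
comparable solutions that dominate exactly the same moderate solutions. The
first result rests on an inequality which shows that, for every monotone $f$,
the linearized equation has a supersolution acting as a dilation about all
singular points at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

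Let $\Gw$ be a bounded $C^\infty$ domain in $\R^N$, $N\ge3$, and let
$\delta(x):=\dist(x,\bdw)$. We consider non-negative solutions of
\begin{equation}\label{eq}
-\Delta u+f(u)=0,
\end{equation}
where, for some $q>1$ and $A\ge1$,
\begin{equation}\label{F1}\tag{F1}
f\in C(\R),\quad f\text{ is non-decreasing},\quad f=0\text{ on }(-\infty,0],
\end{equation}
\begin{equation}\label{F2}\tag{F2}
A^{-1}t^q-A\le f(t)\le A(1+t^q)\quad\forall\,t\ge0.
\end{equation}

\noindent\textit{Notation.} $\GG$ and $\KK$ are the Green and Poisson
operators of $-\Delta$ in $\Gw$. We write $g_1\sim g_2$ if $g_1/g_2$ lies
between two positive constants.
\smallskip

Let $\tau$ and $\nu$ be non-negative measures on $\Gw$ and $\bdw$, with
$\delta\tau$ and $\nu$ finite. A solution of
\begin{equation}\label{bvp}
-\Delta u+f(u)=\tau\quad\text{in }\Gw,\qquad \operatorname{tr}u=\nu
\end{equation}
is a function $u$ such that $f(u)\in L^1(\Gw;\delta)$ and
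$u+\GG[f(u)]=\GG[\tau]+\KK[\nu]$. When it exists, the couple $(\tau,\nu)$ is
called \emph{good} and $u$ is called \emph{moderate}.

\begin{definition}
Let $F$ be a compact subset either of $\Gw$ or of $\bdw$.

(i) $U_F$ is the largest solution of \eqref{eq} in $\Gw\setminus F$ that
vanishes continuously on $\bdw\setminus F$.

(ii) $U_F^*$ is the supremum, in $\Gw\setminus F$, of the moderate solutions
whose data are concentrated on $F$.

(iii) A solution is \emph{$\sigma$-moderate} if it is the limit of an
increasing sequence of moderate solutions.
\end{definition}

We shall see that $U_F^*$ is a $\sigma$-moderate solution. Thus $U_F$ is
$\sigma$-moderate exactly when $U_F=U_F^*$. This is a uniqueness statement:
only one solution has the data `$+\infty$ on $F$ and zero elsewhere'.

For finite data, monotonicity of $f$ is enough for a satisfactory theory.
Uniqueness for \eqref{bvp} and the construction of reduced measures need
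nothing more. See Brezis, Marcus and Ponce \cite{BMP}, Brezis and Ponce
\cite{BP} and, for Schr\"odinger operators with Hardy-type potentials, Bhakta,
Marcus and Nguyen \cite{BMN}.

For infinite data most of the work concerns $f(t)=t^q$. In the subcritical
case, positive solutions were classified by Le Gall \cite{LG} and by Marcus and
V\'eron \cite{MV1}. In general, Dynkin and Kuznetsov \cite{DK} reduced the
classification by boundary trace to the question of whether every positive
solution is $\sigma$-moderate. This was proved by Mselati \cite{Ms} for $q=2$,
by Dynkin \cite{D} for $q\le2$ and by Marcus \cite{M} for all $q$. The identity
$U_F=U_F^*$ is a central step. For all supercritical powers it was established
in \cite{MV2} when $F\subset\bdw$, and in \cite{MV3}, following Labutin
\cite{La}, when $F\subset\Gw$. More general convex nonlinearities were studied
by Ancona and Marcus \cite{AM}.

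The proofs of $U_F=U_F^*$ have two parts. Capacitary estimates give
$U_F\le CU_F^*$, and this depends only on the size of $f$. The constant is then
removed by observing that $U_F^*-\eps(U_F-U_F^*)$ is a supersolution, and this
uses convexity. For solutions that blow up on the whole boundary there are
uniqueness results under weaker assumptions on $f$ (see \cite{CDG,LMV,Ki}).
They use the geometry of the boundary and do not apply to an arbitrary compact
set.

Our first result shows that in the interior no structural condition beyond
monotonicity is required. The set $F$ may be polar, or irregular at any of its
points.

\begin{theorem}\label{th:int}
Assume \eqref{F1} and \eqref{F2}. Then $U_F=U_F^*$ for every compact set
$F\subset\Gw$.
\end{theorem}

On the boundary the corresponding statement is false, even for smooth, strictly
increasing $f$.

\begin{theorem}\label{th:bdy}
There is an integer $N_0$ with the following property. Let $N\ge N_0$, let
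$q>\frac{N+1}{N-1}$ and let $\Gw$ be the unit ball. Then there exist a compact
set $F\subset\bdw$ and a function $f\in C^\infty(0,\infty)$ satisfying
\eqref{F1} and
\begin{equation}\label{fsim}
f(t)\sim t^q,\qquad f'(t)\sim t^{q-1}\qquad\text{on }(0,\infty),
\end{equation}
such that $U_F$ is not $\sigma$-moderate. Moreover $U_F\le CU_F^*$, and there
is a continuum of solutions $u$ with $U_F^*\le u\le U_F$.
\end{theorem}

These solutions are mutually comparable and dominate the same moderate
solutions. A boundary trace defined by the growth of a solution and by its
moderate minorants cannot distinguish them. Hence the classification of
\cite{Ms,D,M} does not extend to the monotone nonlinearities of
\cite{BMP,BMN}, even when the potential is zero.

Theorem \ref{th:int} is derived from the next result, in which no growth
condition is imposed on $f$.

\begin{theorem}\label{th:sup}
Let $f\in C^\infty([0,\infty))$ be non-negative and non-decreasing. Let
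$u\in C^\infty(\bar\Gw)$ be positive in $\Gw$, with $u=0$ and $\nabla u\ne0$ on
$\bdw$, and suppose that
$$\tau:=-\Delta u+f(u)\ge0.$$
Let
\begin{equation}\label{cases}
\text{either}\quad \theta=1-\tfrac2N,\ \kappa=0,\qquad
\text{or}\quad\theta=1,\ \kappa\ge0.
\end{equation}
Let $T\in H^1_0(\Gw)$ solve $-\Delta T+\kappa T=1$ and put
$b_0:=\max_{\bdw}|\nabla u||\nabla T|$. Then there exists
$z\in\bigcap_{p<\infty}W^{2,p}(\Gw)$ such that
\begin{gather}
b_0+\theta u\le z\le b_0+\theta u+f(u)T,\label{z1}\\
-\Delta z+(f'(u)+\kappa)z\ge\theta\tau+(1-\theta)f(u).\label{z2}
\end{gather}
\end{theorem}

To interpret the first case, suppose formally that $\tau$ is a point mass at the
origin. Then
$$(-\Delta+f'(u))(-x\cdot\nabla u)=(N-2)\tau+2f(u).$$
The function $Nz$ does the same job for arbitrary $\tau\ge0$, although there is
no centre of dilation.

We have not computed $N_0$. The following question remains open:
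\emph{does $U_F=U_F^*$ hold for all compact $F\subset\bdw$, under \eqref{F1}
and \eqref{F2}, when $N$ is small or $q\le\frac{N+1}{N-1}$?}

The function $z$ is built from the torsion functions of the level sets of $u$.
The key estimate bounds a product of two normal derivatives, and in this respect
resembles the estimate of Alt, Caffarelli and Friedman \cite{ACF}. Its proof
uses Hadamard's variational formula and a weighted form of Weinberger's
$P$-function \cite{W}.

Section 2 collects known results. Theorems \ref{th:sup}, \ref{th:int} and
\ref{th:bdy} are proved in Sections 3, 4 and 5 respectively. A result on
harmonic functions needed in Section 5 is proved in the Appendix.

\section{Some results on moderate and maximal solutions.}

In this section $f$ satisfies \eqref{F1} and \eqref{F2}. Kato's inequality, the
comparison principle and the method of sub and supersolutions are used freely;
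see \cite{MVb}.

\subsection{Moderate solutions.}

\begin{theorem}\label{red} (\cite[Theorem 1.1]{BMN} with $V=0$; see also
\cite{BMP,BP}) Every non-negative couple $(\tau,\nu)$ dominates a largest good
couple. The corresponding solution is the largest subsolution of \eqref{bvp}
among those with $f(u)\in L^1(\Gw;\delta)$.
\end{theorem}

In particular the supremum of two non-negative good couples is good. Hence the
family defining $U_F^*$ is directed upwards.

\subsection{Maximal solutions.}

For a compact set $K\subset\R^N$, let $W_K$ be the maximal solution of
$\Delta W=W^q$ in $\R^N\setminus K$. It dominates every non-negative continuous
subsolution in $\R^N\setminus K$ and satisfies the Keller--Osserman estimate
$W_K\le C\dist(x,K)^{-2/(q-1)}$.

Let $K\subset\bar\Gw$, and let $u\ge0$ be a continuous subsolution of
\eqref{eq} in $\Gw\setminus K$ that vanishes on $\bdw\setminus K$. For
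$C=C(A,q)$ large, $(u-C)_+/C$, extended by zero, is a subsolution of
$\Delta W=W^q$. Therefore
\begin{equation}\label{KO}
u\le C(1+W_K)\le C'\big(1+\dist(x,K)^{-2/(q-1)}\big).
\end{equation}
It follows in the usual way that $U_F$ exists and dominates every such
subsolution with $K=F$. It also follows that $U_F^*$ is a $\sigma$-moderate
solution and $U_F^*\le U_F$.

\begin{theorem}\label{MV}
(i) (\cite[Theorem 4.1]{MV3}) Let $F\subset\R^N$ be compact. Then
$W_F\le C\sup_\tau W_\tau$ in $\R^N\setminus F$. Here $\tau$ runs over the
non-negative measures in $W^{-2,q}(\R^N)$ supported in $F$, and $W_\tau$ solves
$-\Delta W+W^q=\tau$ in $\R^N$.

(ii) (\cite{MV2}) If $f(t)=t_+^q$, $q\ge\frac{N+1}{N-1}$ and $F\subset\bdw$ is
compact, then $U_F=U_F^*$.
\end{theorem}

In \cite{MV3}, (i) is proved with $C=1$ for $q\ge N/(N-2)$. For smaller $q$,
point masses are admissible and, by scaling,
$\sup_kW_{k\delta_y}=c|x-y|^{-2/(q-1)}$ with $c>0$. In that case (i) follows from
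the Keller--Osserman estimate.

\begin{lemma}\label{rough}
If $F\subset\Gw$ is compact, there is $C_0=C_0(A,q,\Gw,F)\ge1$ such that
$$U_F\le C_0(1+W_F),\qquad W_F\le C_0(1+U_F^*)\qquad\text{in }\Gw\setminus F.$$
\end{lemma}

\begin{proof}
The first inequality is \eqref{KO}. Let $\tau$ be as in Theorem \ref{MV}(i) and
let $A\eps^{q-1}=1/2$. Then $(\eps\tau,0)$ is good, because
$\GG[\tau]\in L^q(\Gw)$. If $C$ is large, independently of $\tau$, the function
$s=\eps W_\tau-C$ is negative on $\bdw$ and $f(s)\le\eps W_\tau^q$. Hence $s$
lies below the solution with data $(\eps\tau,0)$. Now apply Theorem
\ref{MV}(i).
\end{proof}

\section{A supersolution of the linearized equation.}

In this section $f,u,\theta,\kappa$ are as in Theorem \ref{th:sup}.
\smallskip

\noindent\textit{Notation.} For $t\ge0$ put $\Gw_t:=\{u>t\}$. Let
$T_t\in H^1_0(\Gw_t)$ solve $-\Delta T_t+\kappa T_t=1$ in $\Gw_t$, and extend
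it by zero. Thus $T_0=T$ and $T_t$ is non-increasing in $t$. Put
$$Z_t:=f(0)T_0+\int_0^tT_s\,f'(s)\,ds,\qquad Z:=Z_\infty,\qquad
z:=b_0+\theta u+Z.$$
Then $Z$ is continuous, and $f(t)T_t\le Z_t\le Z\le f(u)T$. If
$\nabla u(y)\ne0$ and $t=u(y)$, put
$$a(y):=|\nabla u(y)|,\qquad b(y):=|\nabla T_t(y)|,\qquad
\nn:=\nabla u(y)/a(y),$$
where the gradient of $T_t$ is taken from inside $\Gw_t$.

We call $u$ \emph{generic} if its critical points are non-degenerate and, near
each local minimum $p\in\Gw$, $u=u(p)+\frac\gamma2|x-p|^2$ for some $\gamma>0$.

\begin{lemma}\label{Pfun}
Suppose that $S\ge0$, $Y>0$, $\Delta S=\kappa S-1$ and $\Delta Y=\kappa Y$ in an
open set. Then $Q:=\big(|\nabla S|^2+(1-\theta)S\big)/Y$ satisfies
$\Delta Q\ge\kappa Q$.
\end{lemma}

\begin{proof}
Let $\xi=\nabla Y/Y$. Since $\Delta\nabla S=\kappa\nabla S$,
$$Y(\Delta-\kappa)\frac{|\nabla S|^2}{Y}=2|D^2S-\nabla S\otimes\xi|^2.$$
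This settles the case $\theta=1$. Let $\kappa=0$, $1-\theta=2/N$ and
$e=\nabla S\cdot\xi$. The matrix above has trace $-1-e$, and
$Y\Delta(S/Y)=-1-2e+2S|\xi|^2$. Hence
$Y\Delta Q\ge\frac2N\big((1+e)^2-1-2e\big)\ge0$.
\end{proof}

\begin{proposition}\label{key}
If $u$ is generic and $\Delta u<f(u)$ in $\Gw$, then $ab\le z$ at every
non-critical point of $u$.
\end{proposition}

\begin{proof}
\step{I} \emph{The function $\psi:=(ab-z)_+$, extended by zero to the critical
points, is continuous in $\bar\Gw$.}

As $s\to t$, every weak $H^1$ limit of $T_s$ solves the equation in $\Gw_t$ and
vanishes a.e. outside $\Gw_t$. It belongs to $H^1_0(\Gw_t)$, because
$\partial\Gw_t$ is smooth apart from finitely many points, which have zero
capacity. Thus $T_s\to T_t$. By local boundary Schauder estimates, $b$ is
continuous at non-critical points.

Let $p$ be a critical point, let $y\to p$, and write $r=|y-p|$, $t=u(y)$,
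$t_0=u(p)$. We must show that $\limsup a(y)b(y)\le z(p)$.

Suppose that $p$ is not a local minimum. We have $a(y)\sim r$, and the level
surface through $y$ is uniformly smooth at scale $r$. The boundary gradient
estimate gives
$$a(y)b(y)\le C\big(\sup\nolimits_{B_{2r}(p)}T_t+r^2\big).$$
The matrix $D^2u(p)$ has a negative eigenvalue and $|t-t_0|\le Cr^2$. Hence
$T_t$ vanishes on the part of a fixed open cone with vertex $p$ where
$Cr\le|x-p|\le\rho$, with $\rho$ fixed. Since $\Delta T_t\ge-1$ in $\Gw$, the
standard growth lemma on dyadic balls gives
$\sup_{B_{2r}(p)}T_t\le Cr^\eps$ for some $\eps>0$. Thus $a(y)b(y)\to0$.

Suppose that $p=0$ is a local minimum. Then $a(y)=\gamma r$ and
$N\gamma<f(t_0)$. For small $\rho$ we have
$T_t\le m:=\max_{\bar B_\rho}Z/f(t_0)$ in $\bar B_\rho$. By the maximum
principle in $r<|x|<\rho$,
$$T_t(x)\le(m+\rho^2)\frac{1-(r/|x|)^{N-2}}{1-(r/\rho)^{N-2}}
-\frac{|x|^2-r^2}{2N}.$$
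Hence $\limsup a(y)b(y)\le(N-2)\gamma(m+\rho^2)$. Letting $\rho\to0$ we get
$\limsup a(y)b(y)\le Z(p)$. This completes Step I.

In particular $ab$ is bounded. For a regular value $s>0$ we have
$(-\Delta+\kappa)T_s=\one_{\Gw_s}-b\,dS|_{\{u=s\}}$ in $\Gw$. By the coarea
formula,
\begin{equation}\label{Zt}
(-\Delta+\kappa)Z_t=f(\min(u,t))-f'(u)\,ab\,\one_{\{u<t\}},
\qquad 0<t\le\infty .
\end{equation}
Consequently $Z_t\in C^1(\Gw)$.

\step{II} \emph{$\psi=0$.}

Let $\Psi(t):=\max_{\{u=t\}}\psi$ for $0\le t\le\max u$. It is continuous,
because $\psi$ is continuous and vanishes at the critical points. By the choice
of $b_0$, $\Psi(0)=0$. Suppose that $\Psi\not\equiv0$. Choose
$d\in(0,\max\Psi)$ different from the values of $\Psi$ at the critical levels.
Let $t$ be the first level with $\Psi(t)=d$, and let $y$ satisfy $u(y)=t$,
$\psi(y)=d$. Then $t$ is a regular value, $ab\le z+d$ on $\partial\Gw_t$ with
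equality at $y$, and
\begin{equation}\label{first}
\partial_\nn(ab-z)(y)\ge0.
\end{equation}

For $s$ near $t$, $T_s(x)$ is smooth in $(x,s)$ on $\{u(x)\ge s\}$. Put $S=T_t$
and $g=-\partial_sT_s|_{s=t}$. Then $\Delta g=\kappa g$ in $\Gw_t$.
Differentiating $T_{u(x)}(x)=0$ we find $g=b/a$ on $\partial\Gw_t$. At $y$,
$$\partial_\nn a=u_{\nn\nn},\qquad
\partial_\nn b=S_{\nn\nn}-a\,\partial_\nn g .$$
With $H=\operatorname{div}(\nabla u/|\nabla u|)$ we also have
$\Delta u=u_{\nn\nn}+aH$ and $-1=S_{\nn\nn}+bH$ at $y$. Eliminating $H$,
\begin{equation}\label{dab}
\partial_\nn(ab)=b\,\Delta u+a+2aS_{\nn\nn}-a^2\partial_\nn g .
\end{equation}

In $\bar\Gw_t$ define
$$Y:=(b_0+d+\theta t)(1-\kappa S)+Z_t-f(t)S.$$
Since $\kappa S<1$, $Y$ is positive. By \eqref{Zt}, $\Delta Y=\kappa Y$ in
$\Gw_t$, and $Y=z+d$ on $\partial\Gw_t$. The $C^1$ function $Z-Z_t\ge0$
vanishes at $y$, so its gradient vanishes there. Hence, at $y$,
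\begin{equation}\label{dz}
\partial_\nn z=\theta a+\partial_\nn Z_t\ge\theta a+f(t)b+\partial_\nn Y.
\end{equation}

Let $Q$ be as in Lemma \ref{Pfun}. On $\partial\Gw_t$ we have
$Q=b^2/(z+d)\le b/a=g$, with equality at $y$. Therefore $Q\le g$ in $\Gw_t$.
Since $Y(y)=a(y)b(y)$, it follows that, at $y$,
$$a^2\partial_\nn g\ge a^2\partial_\nn Q
=2aS_{\nn\nn}+(1-\theta)a-\partial_\nn Y .$$
Together with \eqref{dab}, \eqref{dz} and $b>0$, this gives
$$\partial_\nn(ab)\le b\,\Delta u+\theta a+\partial_\nn Y<\partial_\nn z,$$
which contradicts \eqref{first}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:sup}}]
Under the assumptions of Proposition \ref{key}, $z$ satisfies \eqref{z1} and, by
\eqref{Zt},
\begin{align*}
-\Delta z+(f'(u)+\kappa)z
={}&\theta\tau+(1-\theta)f(u)\\
&+\kappa(b_0+\theta u)+f'(u)(z-ab).
\end{align*}
This gives \eqref{z2}.

In general, there are generic functions $u_j$, equal to $u$ near $\bdw$ and
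positive in $\Gw$, such that $u_j\to u$ and $\Delta u_j\to\Delta u$ uniformly.
Indeed, by Sard's theorem, a $C^2$ small perturbation makes the critical points
non-degenerate. A second one makes $u$ equal to its Taylor polynomial
$u(p)+\frac12x\cdot Mx$ near each local minimum $p$, in coordinates centred at
$p$. Finally replace $M$ by $M(|x|)$, where $M(r)$ moves smoothly along the
segment from $M$ to $(\operatorname{trace}M/N)I$ while $\log r$ decreases
through an interval of length $\ell$. For large $\ell$ this creates no critical
point, and it changes the Laplacian by $O(1/\ell)$.

Choose $\eps_j\to0$ so that $\Delta u_j<f(u_j)+\eps_j$, and apply the first part
to $u_j$ and $f+\eps_j$. By \eqref{Zt} and Proposition \ref{key}, the resulting
functions $z_j$ have uniformly bounded Laplacians. They equal $b_0$ on $\bdw$,
so they are bounded in every $W^{2,p}(\Gw)$, $p<\infty$. Any weak limit
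satisfies \eqref{z1} and \eqref{z2}.
\end{proof}

\begin{remark}\label{newton}
Let $u$ be the Newtonian potential of a non-zero, non-negative $C_c^\infty$
function, and let $m(t)=|\{u>t\}|$. Then
\emph{$t^{N/(N-2)}m(t)$ is non-increasing.}

To see this, apply Proposition \ref{key} with $\theta=1-2/N$ and
$f\equiv\eps_j$ to generic approximations of $u-t_0$ in $\{u>t_0\}$, where $t_0$
is small. Their distribution functions satisfy
$$m_j=\int b\,dS\le(b_0+\theta t+o(1))\int\frac{dS}a
=-(b_0+\theta t+o(1))\,m_j',$$
the integrals being over a regular level surface. Integrate this inequality, let
$j\to\infty$, and then let $t_0\to0$, noting that $b_0=O(t_0)$.

In particular $c^{-1}\int f(cu)\,dx$ is non-decreasing in $c$ for every $f$
satisfying \eqref{F1}, just as if $f$ were convex. Theorem \ref{th:bdy} comes
from the failure of this property for Poisson integrals.
\end{remark}

\section{Singularities in the interior.}

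Throughout this section $F\subset\Gw$ is compact and $x_0\in\Gw\setminus F$ is
fixed. We write $U,U^*,W$ for $U_F,U_F^*,W_F$. All nonlinearities satisfy
\eqref{F1}, and \eqref{F2} with $2A$ in place of $A$. The corresponding constant
in Lemma \ref{rough} is $C_0$.
\smallskip

\noindent\textit{Notation.} Let $K\subset\Gw\setminus\{x_0\}$ be a compact
neighbourhood of $F$. For $M>0$ and a smooth $\beta\ge0$ supported in $K$, let
$u[\beta,M]$ solve
\begin{equation}\label{pen}
-\Delta u+f(u)=\beta\,(M-u)\quad\text{in }\Gw,\qquad u=0\quad\text{on }\bdw.
\end{equation}
Then $0\le u[\beta,M]\le M$, and $u[\beta,M]$ increases with $\beta$ and $M$.

The open sets $E_n:=\{x\notin F:W(x)>n\}$ lie within distance $o(1)$ of $F$. We
take $n$ so large that $E_n\subset K$. Fix non-negative
$\beta_{n,j}\in C_c^\infty(E_n)$ increasing to $\infty$, locally uniformly in
$E_n$, as $j\to\infty$. (If $E_n=\emptyset$ then $\beta_{n,j}=0$.) Put
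$$u_{n,M}:=\lim_{j\to\infty}u[\beta_{n,j},M],\qquad
M_n:=\frac n{2C_0},\qquad M_n':=2C_0n.$$
Since $(-\Delta+\beta)(M-u)\le f(M)$ in \eqref{pen}, we have $u_{n,M}=M$ in
$E_n$.

\begin{lemma}\label{sandwich}
For large $n$,
$$u_{n,M_n}\le U^*\le U\le u_{n,M_n'}\quad\text{in }\Gw\setminus(F\cup E_n).$$
\end{lemma}

\begin{proof}
By Lemma \ref{rough}, $U^*>M_n$ in $E_n$. Let $\beta=\beta_{n,j}$. The family
defining $U^*$ is directed, so one of its members $u'$ exceeds $M_n$ on
$\supp\beta$. By Kato's inequality $(u[\beta,M_n]-u')_+$ is subharmonic in
$\Gw$, hence zero. This proves the first inequality.

Let $D=\{x\in\Gw\setminus F:W<n+1\}$. In $D$ we have $U\le M_n'$. The function
$\phi=(U-u_{n,M_n'})_+$ is bounded and subharmonic in $D$, as a decreasing limit
of such functions. It tends to zero at every point of $\partial D\setminus F$,
since such a point lies on $\bdw$ or in $E_n$.

Let $h$ be the harmonic measure of $F$ in $\Gw\setminus F$, and let $S$ be the
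torsion function of $\Gw\setminus F$. For every $k>0$, $(kh-k^qS)_+$ is a
subsolution of $\Delta W=W^q$. Hence $W\to\infty$ at each point of $\partial F$
that is Dirichlet regular for $\Gw\setminus F$. Thus $\partial D\cap F$ consists
of irregular points, and it is polar by Kellogg's theorem. The extended maximum
principle gives $\phi=0$.
\end{proof}

The ratio $M_n'/M_n=4C_0^2$ does not depend on $n$. It is therefore enough to
show that $M\partial_Mu[\beta,M](x_0)$ is small. Suppose that $f$ is smooth on
$[0,\infty)$ and $\beta\not\equiv0$, and write
$$u=u[\beta,M],\qquad v=1+u,\qquad w=M\partial_Mu,\qquad
\LL=-\Delta+f'(u)+\beta .$$
Inverses are taken with zero Dirichlet data on $\bdw$. Differentiation of
\eqref{pen} gives $w=\LL^{-1}[\beta M]>0$.

\begin{lemma}\label{est}
(i) $\LL^{-1}[f(u)](x_0)\le C$, where $C$ depends only on $A,q,\Gw,K,x_0$.

(ii) Assume in addition that, for some $\eps>0$,
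\begin{equation}\label{strict}
f'(t)\ge\eps(1+t)^{q-1}\quad\forall\,t\ge0.
\end{equation}
Then $w\le Cv$ in $\Gw$, with $C$ independent of $\beta$ and $M$.
\end{lemma}

\begin{proof}
By the strong maximum principle and Hopf's lemma, Theorem \ref{th:sup} applies
to $u$, with $\tau=\beta(M-u)$. By \eqref{KO}, $u$ is uniformly bounded at $x_0$
and near $\bdw$. Hence $b_0\le C$, uniformly in $\beta$, $M$ and $\kappa$.

(i) In the first case of \eqref{cases} we have $\LL z\ge\frac2Nf(u)$. Thus
$\LL^{-1}[f(u)]\le\frac N2z$, and \eqref{z1} gives the result.

(ii) Let $\kappa>0$. Take $z$ from the second case of \eqref{cases} and put
$\zeta=1+z$. Since $T\le1/\kappa$,
$$v\le\zeta\le C(v+v^q/\kappa),\qquad
(\LL+\kappa)\zeta\ge\tau+\beta u=\beta M.$$
By concavity of $t^{1/q}$ and \eqref{strict},
$$(\LL+\kappa)\zeta^{1/q}\ge\big(1-\tfrac1q\big)f'(u)\zeta^{1/q}\ge cv^p,
\qquad p:=q-1+\tfrac1q>1.$$
Let $m=\max w/v$ be attained at $x_1$, and let $v_1=v(x_1)$. Then
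$$(\LL+\kappa)w\le\beta M+\kappa mv
\le\beta M+\kappa m\big(v_1/4+(v_1/4)^{1-p}v^p\big).$$
By the maximum principle,
$$w\le\zeta+mv_1/4+C\kappa m\,v_1^{1-p}\zeta^{1/q}.$$
Choose $\kappa=\eta v_1^{q-1}$ with $0<\eta<1$. Then $\zeta(x_1)\le Cv_1/\eta$.
Evaluating at $x_1$ and dividing by $v_1$, we obtain
$$m\le C/\eta+m/4+C\eta^{1-1/q}m .$$
For small $\eta$ this bounds $m$.
\end{proof}

\begin{lemma}\label{small}
Let $f$ be smooth on $[0,\infty)$ and satisfy \eqref{strict}. Let $v_n,w_n$
correspond to non-zero, non-negative $\beta_n\in C_c^\infty(E_n)$ and to
arbitrary values of $M$. If $\liminf v_n\ge cW$ a.e. in $\Gw\setminus F$ for some
$c>0$, then $w_n(x_0)\to0$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. For $\Gamma>0$, to be chosen, and
$0<s\le1$, put
$$w_{n,s}:=(\LL+s\Gamma v_n^{q-1})^{-1}[\beta_nM].$$
Then $0<w_{n,s}\le w_n\le Cv_n$. By \eqref{KO} and elliptic estimates we may
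assume that $v_n\to v$ and $w_{n,1}\to\phi$ locally uniformly in
$\bar\Gw\setminus F$. The limit $\phi$ vanishes on $\bdw$, and
$$\Delta\phi\ge\Gamma v^{q-1}\phi,\qquad W+\phi\le C_1v
\qquad\text{in }\Gw\setminus F,$$
with $C_1$ independent of $\Gamma$. Take $\Gamma=qC_1^{q-1}$. Then
$\Delta\phi\ge(W+\phi)^q-W^q$. If $\phi$ is extended by zero, $W+\phi$ is a
subsolution of $\Delta W=W^q$ in $\R^N\setminus F$. By maximality $\phi=0$. Thus
$w_{n,1}(x_0)\to0$.

The geometric mean $\omega=w_n^{1-s}w_{n,1}^s$ is a concave function of
$(w_n,w_{n,1})$, homogeneous of degree one. Therefore
$$(\LL+s\Gamma v_n^{q-1})\omega\ge
\beta_nM\,\omega\Big(\frac{1-s}{w_n}+\frac s{w_{n,1}}\Big)\ge\beta_nM .$$
Hence $w_{n,s}\le\omega$, and $w_{n,s}(x_0)\to0$ for each fixed $s$. On the other
hand,
$$w_n-w_{n,s}=s\Gamma\,\LL^{-1}[v_n^{q-1}w_{n,s}]
\le Cs\,\LL^{-1}[v_n^q].$$
By \eqref{F2} and Lemma \ref{est}(i), the right-hand side is at most $Cs$ at
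$x_0$. Let $n\to\infty$ and then $s\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:int}}]
By Lemma \ref{sandwich} it suffices to show that
$$d_n(f):=u_{n,M_n'}(x_0)-u_{n,M_n}(x_0)\to0.$$
This is obvious if $E_n$ is eventually empty, so we assume that it is not.

\step{I} Suppose that $f$ is smooth on $[0,\infty)$ and satisfies
\eqref{strict}. Take $\beta_n=\beta_{n,j}$ with $j$ so large that
$u[\beta_n,M_n']$ differs from $u_{n,M_n'}$ by at most $2^{-n}$, both at $x_0$
and in $L^1(\Gw)$. By the mean value theorem in the variable $\log M$,
$$d_n(f)\le2^{-n}+\log(4C_0^2)\,w_n(x_0),$$
where $w_n$ corresponds to $\beta_n$ and some $M\in[M_n,M_n']$. Integrating the
inequality of Lemma \ref{est}(ii) from $M$ to $M_n'$ gives
$v_n\ge c\,(1+u[\beta_n,M_n'])$. By Lemmas \ref{sandwich} and \ref{rough},
$\liminf v_n\ge c(1+U)\ge cW/C_0$ a.e. Lemma \ref{small} now gives
$d_n(f)\to0$.

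\step{II} Let $f$ satisfy only \eqref{F1} and \eqref{F2}. Given $\eps>0$, choose
a smooth non-decreasing $f_1$ on $[0,\infty)$ with $f_1(0)=0$ and
$|f-f_1|\le\eps$. Put
$$g(t)=f_1(t)+\eps\big((1+t)^q-1\big),\qquad t\ge0.$$
Then $g$ satisfies \eqref{strict}, and $|f-g|\le\eps'(1+g)$ with $\eps'=C\eps$.
For small $\eps$, the functions $sg$ with $|s-1|\le\eps'$ satisfy \eqref{F2}
with the constant $2A$.

Fix $\beta$ and $M$, and indicate the nonlinearity in \eqref{pen} by a
superscript. If $T$ is the torsion function of $\Gw$, comparison gives
$$u^{(1+\eps')g}-\eps'T\le u^f\le u^{(1-\eps')g}+\eps'T.$$
By Lemma \ref{est}(i), applied to $sg$,
$$0\le-s\,\partial_su^{sg}(x_0)=\LL^{-1}[sg(u^{sg})](x_0)\le C.$$
Hence $|u^f-u^g|(x_0)\le C\eps$, with $C$ independent of $\beta$, $M$ and
$\eps$. Thus $|d_n(f)-d_n(g)|\le C\eps$. By Step I, $\limsup d_n(f)\le C\eps$,
and $\eps$ is arbitrary.
\end{proof}

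\section{Singularities on the boundary.}

\noindent\textit{Notation.} Let $\HH=\{x_N>0\}$, and let $P(x)=c_Nx_N|x|^{-N}$
be its Poisson kernel. Poisson integrals and Green potentials in $\HH$ are
denoted by $P[\nu]$ and $G[\sigma]$. Fix a smooth non-decreasing function $\chi$
with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.
\smallskip

The following result, which should be compared with Remark \ref{newton}, is
proved in the Appendix.

\begin{proposition}\label{linear}
There is $N_0$ such that, for $N\ge N_0$, there exist numbers $0<c_1<c_2$ and a
probability measure $\nu$ on $\partial\HH$, with continuous density supported in
$\{|x|<1/4\}$, for which $h=P[\nu]$ satisfies
\begin{equation}\label{gap}
\frac1{c_1}\int_\HH\chi(c_1h)\,x_N\,dx>\frac1{c_2}\int_\HH\chi(c_2h)\,x_N\,dx.
\end{equation}
\end{proposition}

Thus the larger datum loses a smaller fraction of its mass to the absorption
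$\chi$. Repeating this at every scale of a Cantor set, we shall obtain a
subsolution that exceeds a supersolution with the same singularities.

\subsection{Construction in the half-space.}

Fix $m$ strictly between the two sides of \eqref{gap}. For small
$\eta\in(0,1/4)$ there are bounded, non-negative functions $\sigma_1,\sigma_2$ on
$\HH$, with bounded support, such that $\int\sigma_ix_N\,dx=m$ and
\begin{equation}\label{sig}
\begin{aligned}
c_1\sigma_1&\le\chi(c_1(h-\eta))\,\one_{\{x_N>\eta\}},\\
c_2\sigma_2&\ge(1+\eta)\max\big\{\chi(c_2(h+\eta)),\,
\one_{\{|x|<2,\ x_N<\eta\}}\big\}.
\end{aligned}
\end{equation}
Indeed, by dominated convergence, constant multiples of the right-hand sides
will do. We fix $\eta$ so small that, in addition,
\begin{equation}\label{eta}
\begin{gathered}
h\ge2\eta\quad\text{in }B_{1/2}(e_N),\\
(1+\eta)\,c_1(h(e_N)+\eta)<c_2(h(e_N)-\eta).
\end{gathered}
\end{equation}

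Since $\nu$ has bounded density, it is the weak limit of measures
$\nu_n=\frac1n\sum_{j=1}^n\delta_{a_j}$, where the points $a_j\in\partial\HH$
depend on $n$, $|a_j|\le1/2$, and $|a_i-a_j|\ge cn^{-1/(N-1)}$ for $i\ne j$. Let
$\alpha=2/(q-1)$, so that $0<\alpha<N-1$. For $0<\eps\le1/m$ define
$\lambda,r,\Lambda$ by
$$\lambda=1+\eps m,\qquad n\,r^{N-1-\alpha}=\lambda,\qquad\Lambda=r^{-\alpha}.$$
Note that $\Lambda^{q-1}=r^{-2}$, and that $rn^{1/(N-1)}\to0$ as $n\to\infty$.

Put $X_0=\{0\}$ and $X_{k+1}=\{a+r^ka_j:a\in X_k,\ 1\le j\le n\}$. For large $n$,
all descendants of $a\in X_k$ lie within distance $r^k$ of $a$. Distinct points
of $X_k$ are at distance at least $Dr^k$, where $D\to\infty$ as $n\to\infty$.
The sets $X_k$ converge to a Cantor set $X\subset\partial\HH$. For a function
$\psi$ on $\HH$ let
$$S_k\psi(x):=\Lambda^k\sum_{a\in X_k}\psi\big(r^{-k}(x-a)\big).$$
Then
\begin{equation}\label{SkP}
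S_kP=(\lambda/n)^k\sum_{a\in X_k}P(\cdot-a),\qquad
S_{k+1}P=\lambda S_kP[\nu_n].
\end{equation}
For $\sigma=\sigma_1$ or $\sigma_2$ define
$$v^l:=S_lP-\eps\sum_{k<l}S_kG[\sigma].$$

\begin{lemma}\label{cell}
If $\eps$ is small and then $n$ is large, the following holds. Let $l>k\ge0$, let
$x\in\HH$ satisfy $\dist(x,X)\ge\eta r^k$, and let $a$ be a point of $X_k$
nearest to $x$. Then
\begin{equation}\label{approx}
\big|\Lambda^{-k}v^l(x)-h\big(r^{-k}(x-a)\big)\big|\le\eta .
\end{equation}
Moreover $v^l$ converges locally uniformly in $\bar\HH\setminus X$. The limit
vanishes on $\partial\HH\setminus X$, and for large $|x|$ it is harmonic and
$O(P(x))$.
\end{lemma}

\begin{proof}
The constants below do not depend on $\eps,n,k,l$. There is $L$ such that
\begin{equation}\label{far}
|P[\nu_n]-P|+|G[\sigma]-mP|\le CP(x)/|x|\qquad\text{for }|x|\ge L.
\end{equation}
Consider a $D$-separated subset of $\partial\HH$ and a point $\xi\in\HH$. The sum
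of $P(\xi-a')$ over all points $a'$ of the set, except one nearest to $\xi$, is
at most $CD^{1-N}$. Indeed, each term is comparable to the mean of
$P(\xi-\cdot)$ over the disc of radius $D/8$ about $a'$, and these discs are
disjoint.

As $G[\sigma]$ is bounded, it follows that $S_jG[\sigma]\le C\Lambda^j$ for all
$j$. With $\xi=r^{-k}(x-a)$ it also follows that
$$\Lambda^{-k}S_{k+1}P(x)=\lambda P[\nu_n](\xi)+O(D^{1-N}).$$
We have $\dist(\xi,\supp\nu_n)\ge\eta-r$, and so
$\dist(\xi,\supp\nu)\ge\eta/2$ for large $n$. Hence $P[\nu_n](\xi)-h(\xi)\to0$
as $n\to\infty$, uniformly for such $\xi$. Since $h$ is bounded,
$$\Lambda^{-k}v^{k+1}(x)=h(\xi)+O(\eps)+o(1).$$

Next, $v^{j+1}-v^j=S_j\psi$ with $\psi=\lambda P[\nu_n]-P-\eps G[\sigma]$. Since
$\lambda=1+\eps m$, \eqref{far} gives $|\psi|\le CP(x)/|x|$ for $|x|\ge L$. If
$j>k$, each point of $X_j$ is at distance at least $\eta r^k/2$ from $x$, and
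within $r^{k+1}$ of its ancestor in $X_{k+1}$. By \eqref{SkP},
$$|S_j\psi(x)|\le Cr^{j-k}S_jP(x)\le C(r\lambda)^{j-k}S_{k+1}P(x)
\le C(r\lambda)^{j-k}\Lambda^k .$$
The sum over $j>k$ is $O(r)\Lambda^k$. This proves \eqref{approx} and the
convergence. The remaining assertions follow from the same bound and
\eqref{far}.
\end{proof}

Fix such $\eps$ and $n$, with $D$ so large that $\sigma_1$ and $\sigma_2$ are
supported in $\{|x|<D/2\}$. Let $v_i:=c_i\lim_lv^l$, where $\sigma=\sigma_i$.
Define
$$f_0(t):=\eps\sum_{k\ge0}\Lambda^{qk}\chi(\Lambda^{-k}t).$$
The function $f_0$ is smooth and vanishes for $t\le1$. It satisfies
$0\le f_0'(t)\le Ct^{q-1}$ for $t>0$, and $f_0(t)\sim t^q$ for $t\ge2$.

\begin{lemma}\label{subsup}
In $\HH$ we have $v_1\ge0$,
$$0\le\Delta v_1\le f_0(v_1),\qquad\Delta v_2\ge(1+\eta)f_0(v_2).$$
\end{lemma}

\begin{proof}
We have
$$\Delta v^l=\eps\sum_{k<l}\Lambda^{qk}\sum_{a\in X_k}
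\sigma\big(r^{-k}(x-a)\big),$$
and only a nearest point $a$ can contribute to the inner sum. We compare this
with $f_0$ term by term. Let $\xi=r^{-k}(x-a)$.

Let $\sigma=\sigma_1$. If $\sigma_1(\xi)>0$ then $x_N>\eta r^k$, so \eqref{sig}
and \eqref{approx} give $c_1\sigma_1(\xi)\le\chi(\Lambda^{-k}c_1v^l(x))$. Thus
$\Delta(c_1v^l)\le f_0(c_1v^l)$. In particular $v^l$ is harmonic where it is
negative. Since $\liminf v^l\ge0$ on $\partial\HH$ and at infinity, $v^l\ge0$.
Now let $l\to\infty$.

Let $\sigma=\sigma_2$. If $\dist(x,X)\ge\eta r^k$, then \eqref{sig} and
\eqref{approx} give $c_2\sigma_2(\xi)\ge(1+\eta)\chi(\Lambda^{-k}v_2(x))$.
Otherwise $|\xi|<2$ and $\xi_N<\eta$, and the same inequality holds because
$\chi\le1$.
\end{proof}

\subsection{The example in the ball.}

\begin{proof}[\textbf{Proof of Theorem \ref{th:bdy}}]
A dilation of the domain multiplies $f$ by a constant. We may therefore work in
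any ball.

\step{I} \emph{A subsolution and a supersolution.}

For $R\ge1$, the inversion $I$ in the sphere $|x+Re_N|=R$ maps $\HH$ onto a ball
$\Gw$. Let $F=I(X)$ and $\varrho(x)=|x+Re_N|/R\ge1$. The Kelvin transforms
$\tilde v_i(Ix)=\varrho^{N-2}v_i(x)$ satisfy
$(\Delta\tilde v_i)(Ix)=\varrho^{N+2}\Delta v_i(x)$, and they vanish continuously
on $\bdw\setminus F$.

By Lemma \ref{cell} there is $L'$, independent of $R$, such that
$\Delta v_i(x)=0$ and $\tilde v_i(Ix)\le1$ for $|x|\ge L'$. Let
$\omega=(1+\eta)^{1/3}$, and fix $R$ so that $\varrho^{N+2}\le\omega$ for
$|x|\le\max(L',2)$. By Lemma \ref{subsup}, the functions $\bar u=\tilde v_1\ge0$
and $\underline u=\tilde v_2/\omega$ satisfy
$$\Delta\bar u\le\omega f_0(\bar u),\qquad
\Delta\underline u\ge\omega^2f_0(\underline u)\qquad\text{in }\Gw.$$
Define
$$f(t):=\omega f_0(t)+\eps't_+^q,$$
with $\eps'>0$ so small that $f\le\omega^2f_0+1$. Then \eqref{fsim} holds and
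$\bar u$ is a supersolution of \eqref{eq}. If $T$ is the torsion function of
$\Gw$, then $(\underline u-T)_+$ is a subsolution. Hence
\begin{equation}\label{lower}
U_F\ge\underline u-T.
\end{equation}

\step{II} \emph{$U_F^*\le\bar u$.}

Let $u$ be a moderate solution with boundary trace $\mu$ concentrated on $F$. The
function $\phi=(u-\bar u)_+$ is subharmonic, and $\phi\le u\le\KK[\mu]$. By the
Riesz decomposition, $\phi=\KK[\mu']-p$, where $0\le\mu'\le\mu$ and $p$ is a
Green potential.

Let $O_k$ be the image under $I$ of the union of the balls
$B_{r^k/2}(a+r^ke_N)$, $a\in X_k$. In $O_k$ we have $\delta\sim r^k$ and, by
\eqref{eta} and \eqref{approx}, $\bar u\ge c\Lambda^k$. Every point of $F$ is
within distance $Cr^k$ of the image of one of these balls. Hence
$$r^{-k}\int_{O_k}\KK[\mu']\,dx\ge c\|\mu'\|.$$
Since $p$ has zero boundary trace, $r^{-k}\int_{O_k}p\,dx\to0$. At points of
$O_k$ where $\phi>0$ we have $u\ge c\Lambda^k$, so $f(u)\ge cr^{-2k}\phi$.
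Therefore
$$\int_{O_k}f(u)\,\delta\,dx\ge c\,r^{-k}\int_{O_k}\phi\,dx
\ge c\|\mu'\|-o(1).$$
The left-hand side tends to zero because $f(u)\in L^1(\Gw;\delta)$. Thus
$\mu'=0$ and $\phi=0$.

\step{III} \emph{Conclusion.}

At the points $I(a+r^ke_N)$, $a\in X_k$, Step II, \eqref{lower} and
\eqref{approx} give
$$U_F^*\le\omega c_1(h(e_N)+\eta)\Lambda^k,\qquad
U_F\ge\omega^{-1}c_2(h(e_N)-\eta)\Lambda^k-C.$$
By \eqref{eta}, $U_F^*(x_0)<U_F(x_0)$ at such a point $x_0$ when $k$ is large.
Every moderate solution of \eqref{eq} below $U_F$ has its trace concentrated on
$F$. Hence $U_F$ is not $\sigma$-moderate.

Let $\ell\in[U_F^*(x_0),U_F(x_0)]$, and let $\{D_j\}$ be an exhaustion of $\Gw$ by
balls containing $x_0$. Solve \eqref{eq} in $D_j$ with boundary data
$(1-s)U_F^*+sU_F$, choosing $s\in[0,1]$ so that the value at $x_0$ is $\ell$. A
subsequence converges to a solution $u$ with $U_F^*\le u\le U_F$ and
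$u(x_0)=\ell$. This gives a continuum of solutions.

Finally, let $c't^q\le f(t)\le C't^q$, and let $V$ be the maximal solution for
$F$ and the nonlinearity $C't^q$. By comparison and homogeneity, $U_F\le CV$. A
moderate solution for $C't^q$ is a subsolution for $f$. By Theorem \ref{red} its
trace is good for $f$, and it lies below the corresponding solution. Theorem
\ref{MV}(ii) now gives $V\le U_F^*$. Hence $U_F\le CU_F^*$.
\end{proof}

\appendix
\section{Poisson integrals in high dimension}

We prove Proposition \ref{linear} by first treating the limiting equation
\begin{equation}\label{model}
h_{\rho\rho}+h_\rho+h_{yy}=0,\qquad\rho\in\R,\ y>0,
\end{equation}
with the measure $dm=ye^\rho\,d\rho\,dy$. Write $r=(\rho^2+y^2)^{1/2}$ and
$$\Pi(\rho,y):=\int_0^\infty\frac y{4\pi s^2}\,e^{-\frac{y^2+(\rho-s)^2}{4s}}\,ds
=\frac y{2\pi r}\,e^{\rho/2}K_1(r/2),$$
where $K_1$ is the modified Bessel function. This is the Poisson kernel of
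$\partial_\rho^2-\partial_\rho+\partial_y^2$. It satisfies
\begin{gather}
\int_\R e^{-p\rho}\,\Pi(\rho,y)\,d\rho=e^{-y\sqrt{p(1-p)}},
\qquad0\le p\le1,\label{lap}\\
\Pi(\rho,y)=(1+o(1))\frac{y\,e^{(\rho-r)/2}}{2\sqrt\pi\,r^{3/2}}
\qquad\text{as }r\to\infty.\label{asym}
\end{gather}

Let $\mathcal C$ be the set of functions $h=e^{-\rho}g$, where $g=\gamma*\Pi$
(convolution in $\rho$) and $0\le\gamma\in C_c(\R)$. It is a convex cone,
invariant under translations in $\rho$. We have
\begin{equation}\label{gbound}
g\le Ce^{(\rho-r)/2}.
\end{equation}
Hence each $h\in\mathcal C$ is a bounded solution of \eqref{model}. For $t>0$ the
set $\{h>t\}$ lies in a set $\{\rho+y\le C\}$, which has finite $m$-measure. Put
$$\varphi(t):=t\chi'(t)-\chi(t),\qquad J(h):=\int\varphi(h)\,dm,$$
so that
\begin{equation}\label{deriv}
\frac d{d\lambda}\Big(\frac1\lambda\int\chi(\lambda h)\,dm\Big)
=\lambda^{-2}J(\lambda h).
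\end{equation}

\begin{lemma}\label{neg}
There exists $h\in\mathcal C$ with $J(h)<0$.
\end{lemma}

\begin{proof}
Suppose that $J\ge0$ on $\mathcal C$. Fix $k=e^{-\rho}g\in\mathcal C$ with
$\int\gamma=1$. Translating $\gamma$, we may assume that $k\le1$. Let
$\hat\gamma(p)=\int e^{-p\rho}\gamma\,d\rho$ and
$\mathcal A(\lambda)=\lambda^{-1}\int\chi(\lambda k)\,dm$. Then $\mathcal A=0$ on
$(0,1]$ and, by \eqref{deriv}, $\mathcal A'\ge0$.

\step{I} We show that
\begin{equation}\label{flat}
\liminf_{\lambda\to\infty}\,(\log\lambda)^{3/2}\lambda\mathcal A'(\lambda)=0.
\end{equation}
For $0<p\le1/4$ let $H_p(s)=p\iint e^{-p\rho}g^sy\,d\rho\,dy$ and
$c(p)=\int_0^\infty\chi(t)t^{-2-p}dt$. By Fubini's theorem,
$$\int_1^\infty\lambda^{-p}\,d\mathcal A
=p\int_0^\infty\lambda^{-1-p}\mathcal A\,d\lambda=c(p)H_p(1+p).$$
By \eqref{lap}, $H_p(1)=\hat\gamma(p)/(1-p)=1+O(p)$. By \eqref{gbound},
$e^{-p\rho}g^{1/2}\le Ce^{-pr}$, so $H_p(1/2)\le Cp^{-2}$. H\"older's inequality
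gives
$$H_p(1)^{1+2p}H_p(1/2)^{-2p}\le H_p(1+p)\le\|g\|_\infty^pH_p(1).$$
Therefore $\int\lambda^{-p}d\mathcal A=c(0)+O(p\log\frac1p)$. It follows that
$\mathcal A(\infty)=c(0)$ and
$$(1-e^{-1})\big(\mathcal A(\infty)-\mathcal A(e^{1/p})\big)
\le\int_1^\infty(1-\lambda^{-p})\,d\mathcal A\le Cp\log\tfrac1p .$$
If \eqref{flat} were false, the left-hand side would be at least $c\sqrt p$ for
small $p$. This proves \eqref{flat}.

\step{II} Let $h_0=ye^{-\rho}$. We show that
\begin{equation}\label{Ipos}
\mathcal I(a):=\iint\varphi'(ah_0)\,g\,y\,d\rho\,dy\ge0\qquad\forall\,a>0.
\end{equation}
For large $R$ put $\lambda=2\sqrt\pi\,aR^{3/2}e^R$ and
$h_R(\rho,y)=\lambda k(\rho+R,y)$. Then $h_R\in\mathcal C$. By \eqref{asym},
$h_R\to ah_0$ pointwise as $R\to\infty$, and $h_R\le Ch_0$ for $\rho\ge0$.
Moreover
$$J(h_R)=e^{-R}J(\lambda k)=2\sqrt\pi\,aR^{3/2}\lambda\mathcal A'(\lambda),$$
which tends to zero along a sequence $R\to\infty$, by \eqref{flat}.

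For $0<\eps\le1$,
$$0\le J(h_R+\eps k)
=J(h_R)+\int\big(\varphi(h_R+\eps k)-\varphi(h_R)\big)\,dm .$$
The integrand is bounded by $C\eps k$ and vanishes outside a fixed set
$\{e^\rho\le C(1+y)\}$. By \eqref{gbound}, this set has finite measure for
$k\,dm=gy\,d\rho\,dy$. Let $R\to\infty$ along the sequence, divide by $\eps$ and
let $\eps\to0$. Dominated convergence gives \eqref{Ipos}.

\step{III} By \eqref{Ipos}, the function
$\Phi(p)=\int_0^\infty a^{-1-p}\,\mathcal I(a)\,da$ is convex on $(0,1)$. Since
$\varphi'=t\chi''$, Fubini's theorem and \eqref{lap} give
\begin{align*}
\Phi(p)&=\int_0^\infty\chi''(t)t^{-p}dt\cdot\iint h_0^p\,g\,y\,d\rho\,dy\\
&=p\int_0^\infty\chi'(t)t^{-1-p}dt\cdot
\frac{\hat\gamma(p)\,\Gamma(2+p)}{(p(1-p))^{1+p/2}}=p^{-p/2}E(p),
\end{align*}
where $E$ is smooth near $0$ and $E(0)>0$. Hence $\Phi'(p)\to+\infty$ as
$p\downarrow0$. This is impossible for a convex function.
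\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{linear}}]
Let $h=e^{-\rho}(\gamma*\Pi)$ be given by Lemma \ref{neg}. By \eqref{deriv} there
are $0<\lambda_1<\lambda_2$ such that
\begin{equation}\label{gapmodel}
\lambda_1^{-1}\int\chi(\lambda_1h)\,dm>\lambda_2^{-1}\int\chi(\lambda_2h)\,dm .
\end{equation}
Let $n=N-2$. For $x=(x',x_N)\in\HH$ write $\rho=|x'|-n$ and $y=x_N$. Let $h_N$ be
the Poisson integral in $\HH$ of $e^{-\rho}\gamma(\rho)$. It depends only on
$(\rho,y)$. In these variables
$$\Delta=\partial_\rho^2+\frac n{n+\rho}\,\partial_\rho+\partial_y^2,\qquad
x_N\,dx=C_N\,(1+\rho/n)^n\,y\,d\rho\,dy,$$
and $(1+\rho/n)^n\le e^\rho$ for $\rho>-n$.

The functions $h_N$ are uniformly bounded. Every locally uniform limit as
$N\to\infty$ is a bounded solution of \eqref{model} with the same continuous
boundary values as $h$. By odd reflection of the difference and Liouville's
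theorem, it equals $h$. Thus $h_N\to h$.

Comparison with the fundamental solution gives $h_N\le C(n/|x|)^n$. The function
$e^{-(\rho+y)/4}$ is superharmonic in $\{|x'|<2n\}$. By the maximum principle in
$\HH\cap\{|x|<2n\}$,
$$h_N\le Ce^{-(\rho+y)/4}+C2^{-n}\qquad\text{in }\HH,$$
with $C$ independent of $N$. Hence, for large $N$, the functions
$\chi(\lambda_ih_N)$ vanish outside a fixed set $\{\rho+y\le C\}$. By dominated
convergence,
$$C_N^{-1}\int_\HH\chi(\lambda_ih_N)\,x_N\,dx\to\int\chi(\lambda_ih)\,dm,
\qquad i=1,2.$$
In view of \eqref{gapmodel}, inequality \eqref{gap} holds for
$h_N,\lambda_1,\lambda_2$ when $N$ is large. It is preserved by dilations of
$\HH$. A dilation and a normalization of the mass complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, \emph{Variational
problems with two phases and their free boundaries}, Trans. Amer. Math. Soc.
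\textbf{282} (1984), 431--461.

\bibitem{AM} A. Ancona and M. Marcus, \emph{Positive solutions of a class of
semilinear equations with absorption and Schr\"odinger equations}, J. Math.
Pures Appl. \textbf{104} (2015); arXiv:1309.2810.

\bibitem{BMN} M. Bhakta, M. Marcus and P.-T. Nguyen, \emph{Boundary value
problems for semilinear Schr\"odinger equations with singular potentials and
measure data}, arXiv preprint, October 2021.

\bibitem{BMP} H. Brezis, M. Marcus and A. C. Ponce, \emph{Nonlinear elliptic
equations with measures revisited}, Ann. of Math. Stud. \textbf{163}, Princeton
Univ. Press, 2007, 55--109.

\bibitem{BP} H. Brezis and A. C. Ponce, \emph{Reduced measures on the boundary},
J. Funct. Anal. \textbf{229} (2005), 95--120.

\bibitem{CDG} O. Costin, L. Dupaigne and O. Goubet, \emph{Uniqueness of large
solutions}, J. Math. Anal. Appl. \textbf{395} (2012), 806--812.

\bibitem{D} E. B. Dynkin, \emph{Superdiffusions and Positive Solutions of
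Nonlinear Partial Differential Equations}, Amer. Math. Soc., 2004.

\bibitem{DK} E. B. Dynkin and S. E. Kuznetsov, \emph{Fine topology and fine trace
on the boundary associated with a class of semilinear differential equations},
Comm. Pure Appl. Math. \textbf{51} (1998), 897--936.

\bibitem{Ki} S. Kim, \emph{Boundary blow-up solutions: gradient asymptotics and
uniqueness}, arXiv:2608.17186.

\bibitem{La} D. A. Labutin, \emph{Wiener regularity for large solutions of
nonlinear equations}, Ark. Mat. \textbf{41} (2003), 307--339.

\bibitem{LG} J.-F. Le Gall, \emph{A probabilistic Poisson representation for
positive solutions of $\Delta u=u^2$ in a planar domain}, Comm. Pure Appl. Math.
\textbf{50} (1997), 69--103.

\bibitem{LMV} J. L\'opez-G\'omez, L. Maire and L. V\'eron, \emph{General
uniqueness results for large solutions}, Z. Angew. Math. Phys. \textbf{71}
(2020).

\bibitem{M} M. Marcus, \emph{Complete classification of the positive solutions of
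$-\Delta u+u^q=0$}, J. Anal. Math. \textbf{117} (2012), 187--220.

\bibitem{MV1} M. Marcus and L. V\'eron, \emph{The boundary trace of positive
solutions of semilinear elliptic equations: the subcritical case}, Arch. Rational
Mech. Anal. \textbf{144} (1998), 201--231.

\bibitem{MV2} M. Marcus and L. V\'eron, \emph{Capacitary estimates of positive
solutions of semilinear elliptic equations with absorption}, J. Eur. Math. Soc.
\textbf{6} (2004), 483--527.

\bibitem{MV3} M. Marcus and L. V\'eron, \emph{Maximal solutions for
$-\Delta u+u^q=0$ in open and finely open sets}, J. Math. Pures Appl.
\textbf{91} (2009), 256--295; arXiv:0810.1667.

\bibitem{MVb} M. Marcus and L. V\'eron, \emph{Nonlinear Second Order Elliptic
Equations Involving Measures}, De Gruyter, 2014.

\bibitem{Ms} B. Mselati, \emph{Classification and probabilistic representation of
the positive solutions of a semilinear elliptic equation}, Mem. Amer. Math. Soc.
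\textbf{168} (2004), no. 798.

\bibitem{W} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin},
Arch. Rational Mech. Anal. \textbf{43} (1971), 319--320.

\end{thebibliography}

\end{document}
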